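\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\title{Sharp degree bounds in the uniform Artin-Rees lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a global uniform Artin-Rees lemma for coherent sheaves and nef line bundles on an arbitrary projective scheme, in any characteristic. For polynomials on a reduced affine variety of dimension $n\ge2$ we obtain the degree bound $\deg\Phi+rDd^n+\kappa d^{n-1}$, in which neither the term $rDd^n$ nor the order of the last term can be improved. If the projective closure is smooth and irreducible, the last term may be replaced by a constant. The proofs use algebraic residues.
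\end{abstract}

\maketitle

\section{Introduction}

Let $Q'\subset Q$ be finite modules over a finitely generated algebra $R$ over a field. Huneke, \cite[Theorems 4.12 and 4.13]{Hun}, proved that there is a number $\mu$ such that
\begin{equation}\label{AR}
\fa^{\mu+r}Q\cap Q'\subset \fa^rQ'
\end{equation}
for all ideals $\fa$ and all $r\ge0$. If $R$ is reduced, $\mu$ can be chosen so that also
\begin{equation}\label{BS}
\overline{\fa^{\mu+r}}\subset\fa^r,
\end{equation}
where the bar denotes integral closure. These uniform Artin-Rees and Brian\c con-Skoda theorems were recently extended to quasi-excellent rings of finite dimension by Ma, McDonald, R.G., and Schwede, \cite{MMRS}.

Global versions of the Brian\c con-Skoda theorem are found in \cite{EL,Hic,AW,And}. A global version of \eqref{AR} was obtained by Lundqvist, \cite[Theorem 1.1]{Lun}, for ideal sheaves and ample line bundles on smooth complex projective varieties. Our first result removes these restrictions. Throughout, $k$ is an algebraically closed field of any characteristic, and $\J(g)$ is the ideal sheaf generated by $g=(g_1,\ldots,g_\ell)$.

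\begin{theorem}\label{main}
Let $X$ be a projective scheme of dimension $n$ over $k$, let $L$ be an ample line bundle, and let $\N\subset\M$ be coherent sheaves. There are constants $\mu$ and $s_0$ with the following property. Let $g_1,\ldots,g_\ell$ be global sections of a nef line bundle $M$, and let $\phi$ be a global section of
\[
\N\otimes M^s\otimes L^{s_1},\qquad r\ge1,\quad s\ge r+\min(n,\ell-1),\quad s_1\ge s_0,
\]
that locally belongs to $\J(g)^{\mu+r}\M$. Then
\[
\phi=\sum_{|I|=r}g^I\psi_I,
\]
where the $\psi_I$ are global sections of $\N\otimes M^{s-r}\otimes L^{s_1}$.
\end{theorem}

\begin{remark}
Suppose that $X$ is reduced, $\M$ is a line bundle, and $\N=\J(f)\M$, where $f_1,\ldots,f_m$ are sections of $L$. By \eqref{BS} it is then enough, with a larger $\mu$, that $\phi$ lies in $\overline{\J(g)^{\mu+r}}\M$. Over $\mathbb C$ this means that $|\phi|\le C|g|^{\mu+r}$. If $s_0$ is large, Fujita's vanishing theorem, applied to the kernel of $(\M\otimes L^{-1})^{m}\to\N$, shows that each $\psi_I$ is a global combination of the $f_j$. The case where $X$ is smooth, $\M=K_X$, and $M$ is ample is Lundqvist's theorem.
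\end{remark}

Now let $V\subset\A^N$ be a reduced, possibly reducible, variety of dimension $n$, and let $X$ be its closure in $\PP^N$. We write $J(F)$ and $J(G)$ for the ideals in $k[V]$ generated by polynomials $F_1,\ldots,F_m$ and $G_1,\ldots,G_\ell$. Let $D$ be the largest degree of an irreducible component of $X$.

\begin{theorem}\label{poly}
Let $V$ be as above, with $n\ge2$, and let $F_1,\ldots,F_m$ be given. There are constants $\mu$ and $\kappa$ such that the following holds for all $d,r\ge1$. If $G_1,\ldots,G_\ell$ have degree at most $d$ and
\[
\Phi\in J(F)\cap\overline{J(G)^{\mu+r}},
\]
then there are polynomials $P_{I,j}$ such that
\begin{equation}\label{rep}
\Phi=\sum_{|I|=r}\sum_{j=1}^mP_{I,j}G^IF_j\quad\text{on }V
\end{equation}
and
\begin{equation}\label{gen}
\deg(P_{I,j}G^IF_j)\le\deg\Phi+rDd^n+\kappa d^{n-1}.
\end{equation}
If $X$ is smooth and irreducible, one can achieve
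\begin{equation}\label{smooth}
\deg(P_{I,j}G^IF_j)\le\deg\Phi+rDd^n+\kappa.
\end{equation}
\end{theorem}

For smooth $X$ over $\mathbb C$, the main term in \cite[Theorem 1.5]{Lun} is $(\mu+r-1)Dd^{c_\infty}$, where $c_\infty\le n$ depends on the behaviour of the $G_j$ at infinity. Thus \eqref{smooth} removes the unspecified constant $\mu$ from the worst case estimate. The estimate involving $c_\infty$ is extended to all $V$ in Proposition~\ref{crude}. For singular $X$, \cite[Theorem 5.1]{Lun} gives a bound of order $d^N$ when $r=1$, and it is suggested there that the true order is $d^n$. This is confirmed by \eqref{gen}.

In Section~\ref{sec:ex} we show that, for all $n,d\ge2$ and all $r,D\ge 1$, the degree $rDd^n$ is needed on some irreducible $V$, which is $\A^n$ when $D=1$. We also show that $rd^n+d^{n-1}$ is needed on the union of two hyperplanes, where $D=1$. So both terms in \eqref{gen} are necessary. We do not know whether \eqref{smooth} holds for every irreducible singular $V$, and our proofs do not give explicit values of $\mu$ and $\kappa$. When $J(F)=(1)$ and $X$ is smooth we can be more precise.

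\begin{theorem}\label{skoda}
Assume that $X$ is smooth and irreducible of dimension $n\ge1$. There is a constant $\kappa$ such that the following holds. If $G_1,\ldots,G_\ell$ have degree at most $d$, $c=\min(n,\ell)$, and $\Phi\in\overline{J(G)^{c+r-1}}$, then $\Phi=\sum_{|I|=r}P_IG^I$ on $V$ with
\[
\deg(P_IG^I)\le\max\big(\deg\Phi+rDd^{c},\ (n+r)d+\kappa\big).
\]
For $V=\A^n$ one can take $\kappa=-n$.
\end{theorem}

For $r=1$, the bounds of Hickel, \cite{Hic}, and Andersson and Wulcan, \cite{AW}, have $cDd^c$ in place of $Dd^c$ in the worst case. Amoroso, \cite{Amo}, obtained the term $d^c+d$ on $\A^n$, but for the $3^c$-th power of an element of $\overline{J(G)}$ instead of the $c$-th power. The case $\Phi=1$, $r=1$ is the sharp Nullstellensatz, due to Koll\'ar, \cite{Kol}, on $\A^n$ for $d\ge3$, and to Jelonek, \cite{Jel}, for $\ell\le n$. Li, Meng, Su, and Zhu, \cite{LMSZ}, recently proved the sharp Nullstellensatz on projective Cohen-Macaulay schemes, including the case $d=2$, and we claim no novelty for $\Phi=1$, $r=1$.

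Our proofs borrow several ideas. The proof of Theorem~\ref{main} combines Huneke's induction on the dimension with the idea from \cite{MMRS} of studying a Koszul type complex on a blow-up and returning by a derived map that is uniform in the ideal. The use of differential forms for this purpose goes back to Lipman and Sathaye, \cite{LS}. The sharp estimates use successive cuts by general sections, as in \cite{Kol}, \cite{LMSZ}, and the St\"uckrad-Vogel algorithm, \cite{FOV}. We record the cuts by algebraic Coleff-Herrera residues. Their poles in $V$ can then be removed by integral dependence, and their poles at infinity, separately, by B\'ezout's theorem.

\section{Koszul complexes and residual complexes}\label{sec:prel}

Let $g_1,\ldots,g_\ell$ be sections of a line bundle $M$ on a projective scheme $X$ of dimension $n$. Introduce variables $t_1,\ldots,t_\ell$ and consider the sheaf of algebras $\bigoplus_{|I|<r}M^{-|I|}t^I$, which locally is $\OO[t]/(t)^r$. Let $C_r$ be the Koszul complex of $g_1-t_1,\ldots,g_\ell-t_\ell$ over this algebra. We denote its differential by $\delta$ and the Koszul basis by $\xi_1,\ldots,\xi_\ell$. The term $C_{r,i}$ is a direct sum of bundles $M^{-j}$ with $i\le j\le i+r-1$, and
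\[
\mathcal H_0(C_r\otimes\F)=\F/\J(g)^r\F
\]
for any coherent sheaf $\F$. An invertible linear change of the $g_j$ gives an isomorphic complex, since the same change can be applied to the $t_j$. There are natural maps $\OO\to C_r$ and $C_{r+1}\to C_r$. Thus a global section $\phi$ of $\F$ has compatible hypercohomology classes
\[
[\phi]_r\in\HH^0(X,C_r\otimes\F).
\]

\begin{lemma}\label{div}
Assume that $[\phi]_r=0$ and that $H^q(X,\F\otimes M^{-j})=0$ for $1\le q\le\min(n,\ell-1)$ and $q<j\le q+r$. Then $\phi=\sum_{|I|=r}g^I\psi_I$ with global sections $\psi_I$ of $\F\otimes M^{-r}$.
\end{lemma}

\begin{proof}
We have $H^q(X,C_{r,q+1}\otimes\F)=0$ for $q\ge1$. By the hypercohomology spectral sequence, $\phi$ is therefore the image under $\delta$ of a global section. That is,
\[
\phi-\sum_j(g_j-t_j)a_j(t)=\sum_{|I|=r}t^I\psi_I,
\]
where the $a_j$ are polynomials of degree less than $r$ whose coefficients are global sections. Now put $t=g$.
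\end{proof}

We will also use the spectral sequence with terms $H^q(Y,\mathcal H_j(C))$, for a bounded complex $C$ on a Noetherian scheme $Y$ of dimension at most $n$. It gives a functorial filtration
\begin{equation}\label{filt}
\HH^{-i}(Y,C)=\mathrm F^0\supset\mathrm F^1\supset\cdots\supset\mathrm F^{n+1}=0,
\end{equation}
where $\mathrm F^q/\mathrm F^{q+1}$ is a subquotient of $H^q(Y,\mathcal H_{i+q}(C))$. A map of complexes that vanishes on $\mathcal H_{i+q}$ sends $\mathrm F^q$ into $\mathrm F^{q+1}$.

Next we recall some facts from \cite[Chapters IV, VI, and VII]{RD}. Let $X$ be an integral projective variety of dimension $n$ over $k$, or its base change to an extension field. Its residual complex $(\K_X,\partial)$, placed in degrees $0,\ldots,n$, has coherent cohomology, and
\[
\K_X^i=\bigoplus_{\operatorname{codim}x=i}\K(x).
\]
Here $\K(x)$ is an injective hull of the residue field of $\OO_{X,x}$, spread over the closure of $x$, and $\K^0_X$ is the sheaf of rational $n$-forms. A function that does not vanish at $x$ acts bijectively on $\K(x)$. The differential is $\OO_X$-linear and maps $\K(x)$ to summands at points in the closure of $x$. We write $\partial_y$ for its component at $y$. Moreover, the following hold.
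\begin{enumerate}
\item[(K1)] If $X$ is normal, a rational $n$-form that is regular on the smooth locus is $\partial$-closed. If $X$ is smooth, $\K_X$ is a resolution of $\Omega_X^n$.
\item[(K2)] A proper birational map $\pi\colon Y\to X$ has an $\OO_X$-linear trace $\pi_*\K_Y\to\K_X$. It is a map of complexes, it sends $\K(y)$ into $\K(\pi(y))$, and it is the identity where $\pi$ is an isomorphism.
\item[(K3)] If $X\subset\PP^N$, then $\K_X$ is, up to a shift, the subcomplex annihilated by the ideal of $X$ in the Cousin complex $\bigoplus_xH_x^{\operatorname{codim}x}(\Omega^N_{\PP^N})$.
\end{enumerate}

For each integral $X\subset\PP^N$ we fix a line bundle $T$ and a global section $\eta$ of $\Omega_X^n\otimes T$ that is nonzero at the generic point. By (K1), $\pi^*\eta$ is closed for every proper birational $\pi\colon Y\to X$ with $Y$ normal. By (K2), $\eta$ is closed as well. For large $j$, Serre's theorems show that the morphisms $\K_X\otimes T\to\OO(j)$ in the derived category are the global sections of $\mathcal Ext^0(\K_X\otimes T,\OO(j))$, and that they generate this sheaf, which has generic rank one. We may therefore fix such a morphism $\tau$ that is generically an isomorphism. The composition
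\begin{equation}\label{h}
h\colon\ \OO_X\overset{\eta}{\longrightarrow}\K_X\otimes T\overset{\tau}{\longrightarrow}\OO(j)
\end{equation}
is a nonzero section of $\OO_X(j)$. By (K2) it factors through $R\pi_*\OO_Y$ for every $\pi$ as above. If $X$ is smooth we take $T=(\Omega^n_X)^{-1}$, $\eta=1$, $j=0$, and $h=1$.

\section{The proof of Theorem~\ref{main}}

The key step is a version of \eqref{AR} for higher Koszul homology. See \cite{AHS} for a related result on syzygies over local rings.

\begin{proposition}\label{pro}
Let $Q$ be a finite module over a finitely generated $k$-algebra $R$. There is a $\mu$ such that
\[
H_i(C_{r+\mu}\otimes Q)\to H_i(C_r\otimes Q)
\]
is zero for all $i,r\ge1$ and all finite sequences $g$ in $R$.
\end{proposition}

\begin{proof}
If the statement holds for a submodule and for the corresponding quotient, then it holds for $Q$, with the sum of the two constants. This follows from the long exact sequences. By a prime filtration and induction on the dimension, we may thus assume that $Q=R$ is a domain of dimension $n$ and that the statement holds for all proper quotients of $R$.

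We first consider any $k$-algebra $S$ and the sequence $g=(s,0,\ldots,0)$, where $s$ is zero or a nonzerodivisor. We claim that $H_i(C_{r+1})\to H_i(C_r)$ is zero for $i\ge1$. The Koszul complex of a set of variables over a polynomial ring is exact in positive total degree. Hence the Koszul homology, in homological degree $i\ge1$, of a subset of the $t_j$ on $S[t]/(t)^r$ is represented by cycles whose coefficients are homogeneous of degree $r-1$ in $t$. The transition maps therefore vanish on it, which settles the case $s=0$. The homology modules $H_i(t_2,\ldots,t_\ell;S[t]/(t)^r)$ are free over $S$, because they come from $k$ by base change. If $s$ is a nonzerodivisor, then $s-t_1$ is injective on them, with cokernel $H_i(C_r)$. This proves the claim.

Let $h\in R$ be given by \eqref{h} for a projective closure of $\operatorname{Spec}R$. We show that
\begin{equation}\label{kill}
h\cdot\operatorname{Im}\big(H_i(C_{r+n+1})\to H_i(C_r)\big)=0,\qquad i\ge1.
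\end{equation}
If $g=0$ this follows from the claim. Otherwise let $Y$ be the normalized blow-up of $(g)$. Locally on $Y$ a linear change brings $g$ to the form $(s,0,\ldots,0)$. By the claim and \eqref{filt}, the map $\HH^{-i}(Y,C_{r+n+1})\to\HH^{-i}(Y,C_r)$ is zero. Since multiplication by $h$ factors as $R\to R\Gamma(Y,\OO_Y)\to R$, it factors on homology as $H_i(C_r)\to\HH^{-i}(Y,C_r)\to H_i(C_r)$. This gives \eqref{kill}.

Finally, let $\mu'$ be the constant for $R/hR$. A class in $H_i(C_{r+n+1+\mu'})$ maps to zero in $H_i(C_{r+n+1}\otimes R/hR)$, so its image in $H_i(C_{r+n+1})$ is divisible by $h$. By \eqref{kill} it maps to zero in $H_i(C_r)$.
\end{proof}

The same $\mu$ works for all localizations of $R$, since denominators in $g$ can be cleared by a unit.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a finite affine cover of $X$, and let $\mu_1$ be a constant from Proposition~\ref{pro} that works for $\N$ on each chart. By \eqref{AR} we can choose $\mu$ so that the hypothesis implies that $\phi$ locally belongs to $\J(g)^{r+n\mu_1}\N$.

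Put $\F=\N\otimes M^s\otimes L^{s_1}$. The class $[\phi]_{r+n\mu_1}$ vanishes in $H^0(X,\mathcal H_0)$, so it lies in the step $\mathrm F^1$ of \eqref{filt}. Each map $C_{p+\mu_1}\otimes\F\to C_p\otimes\F$ vanishes on $\mathcal H_i$ for $i\ge1$. Applying $n$ such maps we get $[\phi]_r\in\mathrm F^{n+1}=0$.

By Fujita's vanishing theorem, \cite{Fuj}, there is an $s_0$ such that $H^q(X,\N\otimes P\otimes L^{s_1})=0$ for all $q\ge1$, all $s_1\ge s_0$, and all nef line bundles $P$. This applies to $P=M^{s-j}$ for $j\le r+\min(n,\ell-1)$, and Lemma~\ref{div} finishes the proof.
\end{proof}

\section{First degree estimates}\label{sec:first}

From now on $z=z_0$ is the equation of the hyperplane at infinity, $g_j$ is the $d$-homogenization of $G_j$, and $\J=\J(g)$. We call a global section of $\F(\rho)$ \emph{$r$-divisible in $\F$} if it equals $\sum_{|I|=r}g^I\psi_I$ with $\psi_I\in H^0(\F(\rho-rd))$.

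Let $\N\subset\OO_X$ be the sheaf of functions whose restriction to $V$ lies in $J(F)$. The homogenization $\phi$ of $\Phi\in J(F)$ is a section of $\N(\deg\Phi)$. The module $\bigoplus_{\rho\ge0}H^0(\N(\rho))$ is finitely generated over $k[z_0,\ldots,z_N]$, and each generator restricts to an element of $J(F)$. Hence there is a constant $\kappa_0$ such that
\begin{equation}\label{red}
\begin{gathered}
\text{if $z^a\phi$ is $r$-divisible in $\N$, then \eqref{rep} holds}\\
\text{with }\deg(P_{I,j}G^IF_j)\le\deg\Phi+a+\kappa_0.
\end{gathered}
\end{equation}

The \emph{distinguished varieties} of $\J$ on an irreducible component of $X$ are the images of the components of the exceptional divisor in its normalized blow-up. Let $c_\infty$ be the largest codimension of one that lies at infinity, and interpret $d^{c_\infty}$ as $0$ if there is none. The next lemma is due to Ein and Lazarsfeld, \cite[Proposition 3.1]{EL}, and Hickel, \cite{Hic}. We recall the proof, since we need it in every characteristic.

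\begin{lemma}\label{EL}
We have $c_\infty\le\min(n,\ell)$. If the restriction to $V$ of a local section $\psi$ of $\OO_X$ lies in $\overline{\J^p}$, and $a\ge pDd^{c_\infty}$, then $z^a\psi\in\overline{\J^p}$.
\end{lemma}

\begin{proof}
We may assume that $X$ is irreducible and $\J\ne0$. On the normalized blow-up, let $E$ be the exceptional divisor, $H$ the hyperplane class, and $A=dH-E$. Both $A$ and $H$ are globally generated, and $A$ is relatively ample. Let $W$ be a component of $E$, of multiplicity $\nu$, whose image has codimension $i$. The general fibre of $W$ over its image has dimension $i-1$ and maps finitely to $\PP^{\ell-1}$. Thus $i\le\ell$ and $A^{i-1}H^{n-i}W\ge1$, so
\[
Dd^i\ge\big((dH)^i-A^i\big)H^{n-i}\ge A^{i-1}H^{n-i}E\ge\nu.
\]
It follows that $z^a\psi$ vanishes to order at least $p\nu$ along every $W$.
\end{proof}

\begin{proposition}\label{crude}
For any reduced $V$ and any $F_1,\ldots,F_m$ there are constants $\mu$ and $\kappa$ such that each $\Phi\in J(F)\cap\overline{J(G)^{\mu+r}}$ has a representation \eqref{rep} with
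\[
\deg(P_{I,j}G^IF_j)\le\max\big(\deg\Phi+(\mu+r)Dd^{c_\infty},\ (n+r)d\big)+\kappa.
\]
\end{proposition}

\begin{proof}
If $a\ge(\mu+r)Dd^{c_\infty}$, then $z^a\phi\in\overline{\J^{\mu+r}}$ by Lemma~\ref{EL}. Suppose that $\mu$ is large and that $\deg\Phi+a\ge(n+r)d+s_0$. Then \eqref{BS} and Theorem~\ref{main}, with $\M=\OO_X$, $L=\OO(1)$, and $M=\OO(d)$, show that $z^a\phi$ is $r$-divisible in $\N$. Now use \eqref{red}.
\end{proof}

We also need an estimate for arbitrary sheaves. In particular, it gives a bound of order $rd^n$ on non-reduced schemes.

\begin{lemma}\label{mod}
Let $\Q$ be a coherent sheaf on $\PP^N$ whose support has dimension at most $q$, where $q\ge1$. There are constants $\mu$ and $\kappa$ such that the following holds. If $\psi\in H^0(\Q(\rho))$, $\rho\ge0$, lies in $\J^{\mu+r}\Q$ over $\A^N$, and $a\ge\kappa rd^q$, then $z^a\psi$ is $r$-divisible in $\Q$.
\end{lemma}

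\begin{proof}
By Theorem~\ref{main} it suffices to prove the following on each standard chart $\operatorname{Spec}R$ of $\PP^N$. For a finite module $Q$ of dimension at most $q$ there are $\mu$ and $\kappa$ such that $z^{\kappa rd^q}y\in\J^rQ$ whenever $y\in Q$ maps into $\J^{\mu+r}Q_z$.

If $Q=R/\mathfrak p$ with $\mathfrak p$ prime, this is trivial when $z\in\mathfrak p$, and otherwise it follows from Lemma~\ref{EL} and \eqref{BS}. Suppose that it holds for a submodule $Q'$, with constant $\mu'$, and for $Q/Q'$. Let $\mu_1$ be the constant in \eqref{AR} for $Q'_z\subset Q_z$, and put $p=r+\mu'+\mu_1$. If $\mu$ is large, the statement for $Q/Q'$ gives
\[
z^{\kappa''pd^q}y\in y'+\J^pQ,\qquad y'\in Q'.
\]
The image of $y'$ lies in $\J^pQ_z\cap Q_z'\subset\J^{\mu'+r}Q'_z$, so $z^{\kappa'rd^q}y'\in\J^rQ'$. Since $p/r$ is bounded, the statement holds for $Q$. The general case follows by a prime filtration.
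\end{proof}

\section{Residues and the proof of Theorem~\ref{skoda}}\label{sec:res}

In this section $X$ is integral, of dimension $n\ge1$ and degree at most $D$, and $\J\ne0$. Put $c=\min(n,\ell)$, and let $U$ be the complement in $X$ of the zero set of $\J$. Let $K=k(\lambda_{jp})$, where the $\lambda_{jp}$, $1\le j,p\le\ell$, are indeterminates, and set
\[
\gamma_j=\sum_p\lambda_{jp}g_p.
\]
We work on $X_K$ and trivialize line bundles locally without further mention.

The equations $\gamma_1=\cdots=\gamma_i=0$ define a vector subbundle of corank $i$ in $U\times\A^{\ell^2}$. Its generic fibre over $\A^{\ell^2}$ is the scheme that these equations define in $U_K$. That scheme is therefore either empty, or integral of codimension $i$ with a generic point $v_i$ that lies over the generic point of $X$. It is empty for $i=\ell$. Let $V_i$ be its closure in $X_K$, so that $V_0=X_K$. As cycles,
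\[
V_{i-1}\cdot\{\gamma_i=0\}=V_i+Z_i,
\]
where $Z_i$ is effective and supported on the zero set of $\J$. We put $Z_i=0$ for $i>c$. B\'ezout's theorem gives
\begin{equation}\label{bez}
\deg V_p+\sum_{i\le p}d^{p-i}\deg Z_i\le Dd^p,\qquad p\le n.
\end{equation}

By a \emph{point of $Z_i$} we mean the generic point $x$ of one of its components. These are precisely the codimension one points of $V_{i-1}$ outside $U_K$. The ring $B_x=\OO_{V_{i-1},x}$ is a one-dimensional local domain, and the multiplicity $e_x$ of $x$ in $Z_i$ is the length of $B_x/\gamma_iB_x$. Let $e_i$ be the largest $e_x$ for a point of $Z_i$ at infinity, or $0$ if there is none. Put $\sigma_i=e_1+\cdots+e_i$, so that $\sigma_i\le Dd^i$ by \eqref{bez}.

If $x$ is at infinity, then $z$ lies in the maximal ideal of $B_x$, and hence
\begin{equation}\label{zg}
z^{e_x}\in\gamma_iB_x.
\end{equation}
A nonzero section $f$ of $\OO_X(j)$, defined over $k$, does not vanish at $v_{i-1}$. Thus $B_x/fB_x$ has length at most $j\deg V_{i-1}$, and
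\begin{equation}\label{zf}
z^b\in fB_x\quad\text{if }b\ge jDd^{n-1}.
\end{equation}

Let $\partial'$ be the sum of the components $\partial_y$ with $y\in U_K$. Working modulo $(t)^r$, define
\begin{equation}\label{theta}
\theta_0(t)=\eta,\qquad\theta_i(t)=\partial'\Big(\frac{\theta_{i-1}(t)}{\gamma_i-t_i}\Big).
\end{equation}
By induction, $\theta_i(t)$ is closed over $U_K$, is annihilated by $\gamma_j-t_j$ for $j\le i$, and has its coefficients in $\K(v_i)$; it is zero if $V_i$ is empty. Indeed, the division in \eqref{theta} makes sense because $\gamma_i(v_{i-1})\neq0$. Next, $(\gamma_i-t_i)\theta_i(t)=\partial'\theta_{i-1}(t)=0$, and the factors with $j<i$ annihilate $\theta_i(t)$ by linearity. Since the $t_j$ are nilpotent, the coefficients are annihilated by powers of $\gamma_1,\ldots,\gamma_i$, which forces them to lie in $\K(v_i)$.

In particular, $\theta_i:=\theta_i(0)$ is annihilated by the maximal ideal at $v_i$. For a point $x$ of $Z_i$ we can therefore define the $B_x$-module
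\[
\DD_x=\{w\in K(V_{i-1}):\ \partial_x(w\theta_{i-1})=0\}.
\]

\begin{lemma}\label{poles}
Let $\psi$ be a section of $\OO_X(\rho)$ over an open set $W\subset X$, let $x$ be a point of $Z_i$ over $W$, and let $r\ge1$.
\begin{enumerate}
\item[(a)] If $\psi\in\overline{\J^{i+r-1}}$ on $W$, then $\psi/\gamma_i^r\in\DD_x$.
\item[(b)] If $\psi\in\overline{\J^{c}}$ on $W\cap V$, then $z^{\sigma_{i-1}}\psi\in\DD_x$.
\item[(c)] If $\psi\in\overline{\J^{c+r-1}}$ on $W\cap V$, then $z^{r\sigma_i}\psi/\gamma_i^r\in\DD_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\pi\colon Y\to X$ be the normalized blow-up of $\J$, and let $s$ be the canonical section of the exceptional divisor. Then $\gamma_j=s\gamma_j'$, where the $\gamma_j'$ are generic combinations of sections without common zeros. As above, the scheme $\gamma'_1=\cdots=\gamma'_j=0$ in $Y_K$ is empty, or integral with generic point over the generic point of $Y$. This point is identified with $v_j$ by $\pi$.

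On $Y_K$ put $\tilde\theta_0=\pi^*\eta$ and $\tilde\theta_j=\partial(\tilde\theta_{j-1}/\gamma_j')$. Inductively, $\tilde\theta_j$ is closed and is annihilated by $\gamma'_1,\ldots,\gamma'_j$. It therefore lies in $\K(v_j)$, where it equals $s^j\theta_j$. By hypothesis $\pi^*\psi=s^{i+r-1}\psi'$ with $\psi'$ regular over $W$. Thus $\psi\theta_{i-1}/\gamma_i^r$ is the trace of $\psi'\tilde\theta_{i-1}/(\gamma_i')^r$. The differential of the latter is annihilated by $\gamma_1',\ldots,\gamma_{i-1}'$ and $(\gamma_i')^r$, so it lies in $\K(v_i)$. By (K2) its trace has no component at $x$.

(b) We use induction on $i$. The case $i=1$ holds since $\eta$ is closed. Assume the statement for all points $y$ of $Z_i$ over $W$, and put $\psi_1=z^{\sigma_i}\psi$. Then $\psi_1/\gamma_i\in\DD_y$ for all such $y$. This follows from \eqref{zg} if $y$ is at infinity, and from (a) otherwise. Hence
\[
\partial(\psi_1\theta_{i-1}/\gamma_i)=\psi_1\theta_i
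\]
over all of $W$. So $\psi_1\theta_i$ is closed over $W$, which gives the statement for $i+1$.

(c) If $x$ lies over $V$, use (a). If $x$ is at infinity, use (b), \eqref{zg}, and the inequality $\sigma_{i-1}+re_i\le r\sigma_i$.
\end{proof}

\begin{proposition}\label{van}
Let $\psi\in H^0(X,\OO(\rho))$, and assume that $\psi/\gamma_i^r\in\DD_x$ for every $i$ and every point $x$ of $Z_i$. Then $[h\psi]_r=0$, where $h$ is the section \eqref{h}.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{high}
\partial_x\Big(\frac{\psi\,\theta_{i-1}(t)}{\gamma_i-t_i}\Big)=0
\end{equation}
for each point $x$ of $Z_i$. The idea is to vary the generic coefficients infinitesimally. Write $\theta_{i-1}(t)=\sum_{|I|<r}t^I\theta^{(I)}$, where $I$ runs over multi-indices of length $i-1$. Let $\Lambda=K[u_1,\ldots,u_{i-1}]/(u)^r$. Define a $k$-algebra homomorphism $\iota\colon K\to\Lambda$ by
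\[
\iota(\lambda_{jp})=\lambda_{jp}-u_j\lambda_{ip}\quad(j<i),\qquad\iota(\lambda_{jp})=\lambda_{jp}\quad(j\ge i).
\]
It is the identity modulo $(u)$. So it is well defined, and it induces a morphism $\PP^N_\Lambda\to\PP^N_K$ that is the identity on the underlying spaces. Apply local cohomology to the resulting map of sheaves $\Omega^N_{\PP^N_K}\to\Omega^N_{\PP^N_K}\otimes_K\Lambda$. By (K3) we obtain a map of complexes
\[
\iota^*\colon\K_{X_K}\to\K_{X_K}\otimes_K\Lambda
\]
that is semilinear with respect to $\iota$ and respects the decomposition into summands. It fixes $\eta$, and $\psi$ is fixed as well, since both are defined over $k$. Moreover, $\gamma_i$ is fixed, while $\gamma_j$ is sent to $\gamma_j-u_j\gamma_i$ for $j<i$. It follows from \eqref{theta} that $\iota^*\theta_{i-1}$ is obtained from $\theta_{i-1}(t)$ by the substitution $t_j=u_j\gamma_i$. Hence
\[
0=\iota^*\partial_x\big(\psi\theta_{i-1}/\gamma_i^r\big)=\sum_{|I|<r}u^I\,\partial_x\big(\psi\gamma_i^{|I|-r}\theta^{(I)}\big),
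\]
and every term on the right vanishes. The coefficients on the left side of \eqref{high} are $\partial_x(\psi\gamma_i^{-j-1}\theta^{(I)})$ with $|I|+j+1\le r$. They are multiples of these terms, so \eqref{high} follows.

Now put $\omega_i=\psi\theta_{i-1}(t)/(\gamma_i-t_i)$ for $1\le i\le\ell$. By \eqref{high} we have $\partial\omega_i=\psi\theta_i(t)$ on all of $X_K$. Since $\gamma_j-t_j$ annihilates $\omega_i$ for $j<i$, the Koszul differential associated with $\gamma-t$ satisfies
\[
\delta(\omega_i\,\xi_i\wedge\cdots\wedge\xi_1)=\psi\theta_{i-1}(t)\,\xi_{i-1}\wedge\cdots\wedge\xi_1.
\]
Also $\theta_\ell(t)=0$. With suitable signs, the total differential of $\sum_i\pm\omega_i\,\xi_i\wedge\cdots\wedge\xi_1$ therefore telescopes to $\psi\eta$. So $\psi\eta$ has class zero in $\HH^0(X_K,C_r\otimes\K_{X_K}\otimes T(\rho))$. Applying $\tau$ we get $[h\psi]_r=0$ over $K$, and hence over $k$ by flat base change.
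\end{proof}

\begin{proof}[Proof of Theorem~\ref{skoda}]
If $\J=0$, then $\Phi=0$ on $V$. Otherwise let $a\ge rDd^c$, so that $a\ge r\sigma_i$ for all $i\le c$. By Lemma~\ref{poles}(c) and Proposition~\ref{van}, with $h=1$, we have $[z^a\phi]_r=0$. Choose $\kappa$ so that, for $j\ge\kappa$, the bundle $\OO_X(j)$ has no higher cohomology and all its sections extend to $\PP^N$. If $\deg\Phi+a\ge(n+r)d+\kappa$, then Lemma~\ref{div} gives the desired representation. For $X=\PP^n$ the value $\kappa=-n$ has these properties.
\end{proof}

\section{The proof of Theorem~\ref{poly}}\label{sec:poly}

In this section we prove \eqref{gen}. We may assume that $J(F)\ne0$. For $d$ less than any fixed $d_0$, both \eqref{gen} and \eqref{smooth} follow from Proposition~\ref{crude}, because
\[
(\mu+r)Dd^n\le rDd^n+\mu Dd_0^n,\qquad(n+r)d\le rDd^n+nd_0.
\]
We may thus assume that $d\ge d_0$, where $d_0$ depends only on $V$ and $F$. We first dispose of a part of $\N$ of lower dimension.

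\begin{lemma}\label{split}
Let $\N'\subset\N$ be a coherent subsheaf such that the support of $\N/\N'$ has dimension less than $n$. There are $\mu$ and $d_0$ such that the following holds. If $d\ge d_0$, $\Phi\in J(F)\cap\overline{J(G)^{\mu+r}}$, and $a\ge rd^n/2$, then
\[
z^a\phi=\phi'+\chi,
\]
where $\phi'$ is $(n+r)$-divisible in $\N$, and $\chi$ is a global section of $\N'(\deg\Phi+a)$ that lies in $\J^{n+r}\N'$ over $V$.
\end{lemma}

\begin{proof}
Let $\mu_1$ be the constant in \eqref{AR} for $\N'\subset\N$ over $V$, and put $p=n+r+\mu_1$. Given $\mu_2$, \eqref{BS} and \eqref{AR} show that $\Phi\in J(G)^{\mu_2+p}J(F)$ if $\mu$ is large. Since $p/r$ is bounded, Lemma~\ref{mod} with $q=n-1$ shows that the image of $z^a\phi$ is $p$-divisible in $\N/\N'$ for $d\ge d_0$. The coefficients have degree $\deg\Phi+a-pd$, which is large when $d_0$ is large because $n\ge2$. So they lift to $\N$ by Serre vanishing. This defines $\phi'$. Over $V$ the difference $\chi$ lies in $\J^p\N\cap\N'\subset\J^{n+r}\N'$.
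\end{proof}

\begin{proof}[Proof of \eqref{gen}]
Let $X_j$ be the $n$-dimensional components of $X$ on which $\N$ does not vanish, and let $h_j$ be the section \eqref{h} for $X_j$. Choose a global section $f_j$ of a twist of $\N$ that is nonzero on $X_j$ and vanishes on all other components of $X$. Since $X$ is reduced, multiplication by $f_j$ embeds a twist of $\OO_{X_j}$ in $\N$. Let $\N'\subset\N$ be the direct sum of the subsheaves generated by the $f_jh_j$. Then $\N/\N'$ has dimension less than $n$. With $a=rDd^n$, Lemma~\ref{split} gives
\[
z^a\phi=\phi'+\sum_jf_jh_j\chi_j,
\]
where $\chi_j$ is a global section on $X_j$ that lies in $\J^{n+r}$ over $V\cap X_j$. Let $b=Dd^{n-1}\max_j\deg(f_jh_j)$.

Fix $j$. If $\J$ vanishes on $X_j$, then $\chi_j=0$. Otherwise we apply Section~\ref{sec:res} to $X_j$, and we claim that $z^b\chi_j/\gamma_i^r\in\DD_x$ for every point $x$ of $Z_i$. If $x$ lies over $V$, this is Lemma~\ref{poles}(a). If $x$ is at infinity, write
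\[
\frac{z^b\chi_j}{\gamma_i^r}=\frac{z^b}{f_jh_j}\Big(\frac{z^a\phi}{\gamma_i^r}-\frac{\phi'}{\gamma_i^r}\Big).
\]
The first factor is in $B_x$ by \eqref{zf}. The two terms in parentheses are in $\DD_x$, by parts (c) and (a) of Lemma~\ref{poles}, respectively. This proves the claim.

By Proposition~\ref{van}, $[z^bh_j\chi_j]_r=0$. The degree of this section is at least $rd^n$ minus a constant, so Serre vanishing gives the cohomological hypothesis in Lemma~\ref{div} for $d\ge d_0$. Hence $z^bh_j\chi_j$ is $r$-divisible in $\OO_{X_j}$. Multiplying by $f_j$ and summing, we find that $z^{a+b}\phi$ is $r$-divisible in $\N$. Now \eqref{gen} follows from \eqref{red}.
\end{proof}

\section{The smooth case}

We now assume that $X$ is smooth and irreducible, and prove \eqref{smooth}. We may assume that $\J\neq0$. The loss of $z^b$ above came from division by a fixed section. We will avoid it by choosing that section, among finitely many, in a way that depends on $G$. Two lemmas are needed.

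\begin{lemma}\label{symb}
Let $\fb\subset\OO_X$ be the sheaf of functions whose restriction to $V$ lies in $J(G)^n$. There is a $\mu$, independent of $G$, such that $\phi$ locally belongs to $\fb\N$ whenever $\Phi\in J(F)\cap\overline{J(G)^{\mu}}$.
\end{lemma}

\begin{proof}
We use the theorem of Ein, Lazarsfeld, and Smith, \cite{ELS}, in the form given by Hochster and Huneke, \cite[Theorem 1.1]{HH}. It says that $\fb^{(nq)}\subset\fb^q$ for every ideal $\fb$ in a regular ring of dimension $n$ that contains a field. Here $\fb^{(p)}$ consists of the elements that are multiplied into $\fb^p$ by some nonzerodivisor modulo $\fb$.

By \eqref{AR} there is a $q$, independent of $\fb$, such that $\fb^q\cap\N\subset\fb\N$ on each standard chart of $X$. By \eqref{BS} we have $\Phi\in J(G)^{n^2q}$ if $\mu$ is large. Then some power of $z$ multiplies $\phi$ into $\fb^{nq}$. Since $z$ is a nonzerodivisor modulo $\fb$, we get $\phi\in\fb^{(nq)}\cap\N\subset\fb\N$.
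\end{proof}

\begin{lemma}\label{length}
Let $B$ be a Noetherian local ring, let $z$ lie in its maximal ideal, and let $\gamma,f_1,\ldots,f_q\in B$. Assume that $B/\gamma B$ has length at most $e$, that $z^b\in f_jB$ for all $j$, and that $e\ge2b$. Then there is an index $l$ such that $z^ef_j\in f_l\gamma B$ for all $j$.
\end{lemma}

\begin{proof}
Put $A=B/\gamma B$, so that $z^eA=0$. If $z^{e-b}A=0$, any $l$ will do. Otherwise let $\nu_i$ be the length of $z^iA/z^{i+1}A$. This sequence is non-increasing, it is positive for $i\le e-b$, and its sum is at most $e$. If $\nu_b\ge2$, the sum would be at least $(e-b+1)+(b+1)$. Hence $\nu_i\le1$ for $i\ge b$. By Nakayama's lemma the only submodules of $z^bA$ are then the $z^iA$ with $i\ge b$.

Choose $l$ so that $f_lz^bA$ is the largest of the submodules $f_jz^bA$. Then $z^bf_j\in z^bf_lB+\gamma B$, and so
\[
z^ef_j\in z^ef_lB+z^{e-b}\gamma B.
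\]
Both terms lie in $f_l\gamma B$, since $z^e\in\gamma B$ and $e-b\ge b$.
\end{proof}

\begin{proof}[Proof of \eqref{smooth}]
Fix nonzero global sections $f_1,\ldots,f_q$ that generate some twist $\N(p)$. With the notation of Section~\ref{sec:res}, put
\[
a=rDd^n,\qquad b=pDd^{n-1},\qquad e=Dd^n-\sigma_{n-1}.
\]
By \eqref{bez} we have $\deg Z_n\le e$, and $e>2b$ for $d\ge d_0$. We claim that there is an index $l$ such that
\begin{equation}\label{claim}
\frac{z^a\phi}{f_l\gamma_i^r}\in\DD_x
\end{equation}
for every $i$ and every point $x$ of $Z_i$ at infinity.

By Lemma~\ref{poles}(b), \eqref{zg}, and \eqref{zf}, the relation \eqref{claim} holds for all $l$ provided that $\sigma_{i-1}+re_x+b\le a$. For $i<n$ the left side of this inequality is at most $rDd^{n-1}+b$, so the inequality holds when $d\ge d_0$. For $i=n$ it holds if $e_x\le e-b$, because $\sigma_{n-1}+re\le a$.

Since $\deg Z_n\le e<2(e-b)$, at most one point $x$ remains. If there is one, choose $l$ by applying Lemma~\ref{length} to $B_x$ and $\gamma=\gamma_n$. By Lemma~\ref{symb} we can write $\phi=\sum a_jf_j$ near the image of $x$ in $X$, with $a_j\in\fb$. Then
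\[
\frac{z^{\sigma_{n-1}+re}\phi}{f_l\gamma_n^r}=\sum_j\frac{z^ef_j}{f_l\gamma_n}\Big(\frac{z^e}{\gamma_n}\Big)^{r-1}z^{\sigma_{n-1}}a_j.
\]
In each term the first two factors lie in $B_x$, and $z^{\sigma_{n-1}}a_j\in\DD_x$ by Lemma~\ref{poles}(b). This proves the claim.

Now apply Lemma~\ref{split} to $\N'=f_l\OO_X(-p)$, with $a-b$ in place of $a$. There are only $q$ possible sheaves $\N'$, so the constants do not depend on $G$. We get
\[
z^{a-b}\phi=\phi'+f_l\chi,
\]
where $\phi'$ is $(n+r)$-divisible in $\N$ and $\chi\in\J^{n+r}$ over $V$. If $x$ is a point of $Z_i$ at infinity, then
\[
\frac{z^b\chi}{\gamma_i^r}=\frac{z^a\phi}{f_l\gamma_i^r}-\frac{z^b}{f_l}\cdot\frac{\phi'}{\gamma_i^r}\in\DD_x
\]
by \eqref{claim}, \eqref{zf}, and Lemma~\ref{poles}(a). If $x$ lies over $V$, then $z^b\chi/\gamma_i^r\in\DD_x$ by Lemma~\ref{poles}(a). Proposition~\ref{van}, with $h=1$, and Lemma~\ref{div} now show that $z^b\chi$ is $r$-divisible in $\OO_X$ for $d\ge d_0$. Hence $z^a\phi=z^b\phi'+f_lz^b\chi$ is $r$-divisible in $\N$, and \eqref{smooth} follows from \eqref{red}.
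\end{proof}

\section{Sharpness of the estimates}\label{sec:ex}

Let $n,d\ge2$ and $J(F)=(1)$, and take $\Phi=1$. Both examples are variants of the standard one in \cite{Kol}. In both we put
\[
G_j=x_{j-1}x_n^{d-1}-x_j^d\quad(2\le j\le n-1),\qquad G_n=x_{n-1}x_n^{d-1}-1.
\]
These polynomials have no common zero with $x_1=0$ or with $x_n=0$. Their homogenizations vanish on the curve given in homogeneous coordinates by
\begin{equation}\label{curve}
z=\epsilon,\qquad x_j=\epsilon^{d^{n-j}}\quad(1\le j\le n-1),\qquad x_n=1.
\end{equation}
Let $G_1$ have degree $d$, and suppose that $1=\sum_{|I|=r}P_IG^I$ on $V$ with $\deg(P_IG^I)\le\rho$. Then there is a form $P$ such that
\begin{equation}\label{restr}
\epsilon^\rho=Pg_1^r
\end{equation}
on every curve in $X$ that satisfies \eqref{curve}.

\begin{example}
Let $V\subset\A^{n+1}$ be the irreducible hypersurface $yx_n^{D-1}=x_1^D$ of degree $D$, and let $G_1=y^d$. The $G_j$ have no common zero on $V$, so the hypothesis of Theorem~\ref{poly} holds for every $\mu$. On the curve \eqref{curve} with $y=\epsilon^{Dd^{n-1}}$ we have $g_1=\epsilon^{Dd^n}$. Thus \eqref{restr} gives
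\[
\rho\ge rDd^n.
\]
For $D=1$ we have $X=\PP^n$. So \eqref{smooth} is sharp on $\A^n$ up to the additive constant, and the first entry in Theorem~\ref{skoda} is attained.
\end{example}

\begin{example}
Let $V$ be the union $yy'=0$ of two hyperplanes in $\A^{n+1}$, with coordinates $y,y',x_2,\ldots,x_n$. Put $x_1=y+y'$ and $G_1=y^d+y'x_n^{d-1}$. Again the $G_j$ have no common zero on $V$. Consider the two curves \eqref{curve} on which $(y,y')$ equals $(\epsilon^{d^{n-1}},0)$ and $(0,\epsilon^{d^{n-1}})$, respectively. By \eqref{restr}, the restrictions of $P$ to these curves are
\[
\epsilon^{\rho-rd^n}\qquad\text{and}\qquad\epsilon^{\rho-rd^{n-1}}.
\]
The two curves agree modulo $\epsilon^{d^{n-1}}$, and hence so do the restrictions. Since the exponents are different, we conclude that
\[
\rho\ge rd^n+d^{n-1}.
\]
Thus the last term in \eqref{gen} cannot be replaced by one of lower order, for any $r$.
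\end{example}

\end{document}
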